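\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\RD}{\mathbb{R}\mathrm{Div}_+^d(\Gamma)}
\newcommand{\CPA}{\mathrm{CPA}(\Gamma)}
\newcommand{\Gmin}{\Gamma_{\mathrm{min}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dv}[1]{\langle #1\rangle}
\DeclareMathOperator{\tconv}{tconv}

\title{Pointwise Minima and General Reduced Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
A theorem of Luo says that on a compact tropically convex set $T$ of effective $\mR$-divisors on a metric graph, the $\B$-function based at any effective $\mR$-divisor of the same degree has a unique minimizer. We prove this in a few lines from the definitions. The analysis of $\B$ along tropical paths is replaced by the use of one point of a path, the point whose normalized potential is the minimum of those of the two ends. The argument shows in addition that the minimizer has the pointwise least normalized potential in $T$. We also give short proofs of Luo's results on tropical convex hulls, contractibility and canonical projections.
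\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and terminology}
Throughout, $\Gamma$ is a compact connected metric graph with at least one edge, and integrals over $\Gamma$ are taken with respect to length. An \emph{$\mR$-divisor}, or simply a \emph{divisor}, is a finite formal sum $D=\sum_p D(p)\cdot(p)$ of points of $\Gamma$ with real coefficients. Its \emph{degree} is $\sum_pD(p)$, and it is \emph{effective} if no coefficient is negative. We fix a real number $d\geqslant0$ and write $\RD$ for the set of effective divisors of degree $d$.

For a continuous function $f$ on $\Gamma$, the numbers $\min f$ and $\max f$ are its extreme values, $\Gmin(f)$ is the set where $\min f$ is attained, and $\|f\|_\infty=\max|f|$. Inequalities between functions, and the minimum $\min(f,g)$ of two functions, are meant pointwise.

\subsection{Overview}
Reduced divisors are the distinguished representatives of divisor classes on which the Riemann--Roch theorem of Baker and Norine \cite{BN07} rests. Baker and Shokrieh \cite{BS13} characterized them as minimizers of a potential-theoretic quantity, the $b$-function. Luo \cite{L13} extended this quantity to a function $\B$ on divisors of degree zero. His main theorem \cite[Theorem~5.3]{L13} states that $D\mapsto\B(D-E)$ has a unique minimizer on each compact tropically convex set $T\subseteq\RD$, for each $E\in\RD$. He later extended it to spaces of bounded continuous functions \cite{L18}.

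In \cite{L13}, existence comes from a triangle inequality for $\B$, and uniqueness from a study of how $\B$ varies along a tropical path \cite[Lemma~5.2 and Proposition~5.7]{L13}. That study follows the sets $\Gmin$ along the path and has two cases, according to whether two of these sets meet. When they do not, one separates them by small sublevel sets and computes on three regions of $\Gamma$ to see that $\B$ initially decreases.

Another line of work defines projections by order. In the min-plus convention, the projection of a vector to a semimodule is the least element of the semimodule above that vector. This is the canonical projector of Cohen, Gaubert and Quadrat \cite{CGQ04}; see also \cite{DS04}. One needs to know that the infimum of an infinite family stays in the semimodule. This is a hypothesis in \cite{CGQ04}, and is deduced from closedness in finite dimension in \cite[Proposition~7]{JSY07}. Amini \cite{A14} and Amini and Gierczak \cite{AG22} use such infima to construct reduced divisors in linear series with respect to a point of $\Gamma$. In finite dimension, Com\u{a}neci \cite{C23} treats Luo's functionals as increasing functions of normalized coordinates, and uses this to study location problems.

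The idea of comparing potentials pointwise is taken from these works. Our observation is that Luo's theorem and the existence of a least element can be proved together, using only the minimum of \emph{two} functions. The number $\B(D-E)$ is the integral of the potential of $D-E$, normalized to have minimum $0$, and the proof has two steps.
\begin{enumerate}
\item The difference of two normalized potentials has $0$ between its extreme values. This shows both that $\B$ is continuous and that the minimum of the two potentials occurs on the tropical path (Lemma~\ref{lem:key}).
\item A potential of least integral is therefore below every other one, since otherwise taking a minimum would lower the integral (Theorem~\ref{thm:main}).
\end{enumerate}
There are no cases, no small parameters and no infima of infinite families of functions. No result of the papers above is assumed.

Sections~\ref{S:potential} and~\ref{S:metric} contain only what is needed to state the theorem, which is proved in Section~\ref{S:GRD}. The remaining sections show that the principal applications in \cite{L13} can also do without the analysis along paths. Tropical convex hulls are treated in Section~\ref{S:hulls}, and projections, retractions and contractibility in Section~\ref{S:proj}.

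\section{Potentials on metric graphs}\label{S:potential}
Let $\CPA$ be the vector space of continuous functions on $\Gamma$ that are affine on the edges of some finite subdivision. It contains the minimum of any two of its elements. The \emph{Laplacian} of $f\in\CPA$ is the divisor $\Delta f$ whose coefficient at $p$ is minus the sum of the outgoing slopes of $f$ at $p$.

Luo's definitions rely on the standard fact that \emph{the kernel of $\Delta$ consists of the constants, and its image of the divisors of degree zero} (see \cite{BF06}). We recall the reason. If $\Delta f=0$, then all outgoing slopes vanish at each point of $\Gmin(f)$, so this set is open and closed, and $f$ is constant. Each affine piece contributes opposite slopes at its two ends, so every $\Delta f$ has degree zero. Finally, given a subdivision with $n$ vertices, the functions affine on its edges form a space of dimension $n$. By counting dimensions, $\Delta$ maps it onto the divisors of degree zero supported on those vertices.

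For a divisor $A$ of degree zero, there is thus exactly one $u_A\in\CPA$ with
\begin{equation}\label{eq:u}
\Delta u_A=A\qquad\text{and}\qquad\min u_A=0.
\end{equation}
We call it the \emph{normalized potential} of $A$. It is written $\mathcal{N}(f_A)$ in \cite{L13}.

\section{The metric and tropical convexity on $\RD$}\label{S:metric}
The definitions in this section are those of \cite{L13}. For $D_1,D_2\in\RD$, put
$$\rho(D_1,D_2)=\max f-\min f,\qquad\text{where }\Delta f=D_2-D_1.$$
This is a metric, because $\max f-\min f$ is a seminorm that vanishes exactly on the constants. The \emph{tropical path} from $D_1$ to $D_2$ is
\begin{equation}\label{eq:path}
P_{D_2-D_1}(t)=D_1+\Delta\min\bigl(t\rho(D_1,D_2),\,u_{D_2-D_1}\bigr),\qquad 0\leqslant t\leqslant1,
\end{equation}
and its image $[D_1,D_2]$ is the \emph{tropical segment} joining them.

\begin{rmk}
The path stays in $\RD$. Indeed, if $g=\min(g_1,g_2)$ and $g(p)=g_i(p)$, then no outgoing slope of $g$ at $p$ exceeds that of $g_i$, so $(\Delta g)(p)\geqslant(\Delta g_i)(p)$. Hence the coefficient of \eqref{eq:path} at $p$ is at least the smaller of $D_1(p)$ and $D_2(p)$.
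\end{rmk}

\begin{dfn}
A subset $T$ of $\RD$ is \emph{tropically convex} if $[D_1,D_2]\subseteq T$ whenever $D_1,D_2\in T$. The smallest tropically convex set containing $S\subseteq\RD$ is denoted by $\tconv(S)$.
\end{dfn}

\section{General reduced divisors}\label{S:GRD}
\subsection{Existence and uniqueness}
The \emph{$\B$-function} of a divisor $A$ of degree zero is
$$\B(A)=\int_\Gamma u_A.$$
The first assertion below is \cite[Theorem~5.3]{L13}, where $T\neq\emptyset$ is tacitly assumed.

\begin{thm}\label{thm:main}
Let $T$ be a nonempty compact tropically convex subset of $\RD$, and let $E\in\RD$. Then $D\mapsto\B(D-E)$ has exactly one minimizer $T_E$ on $T$. Moreover,
\begin{equation}\label{eq:least}
u_{T_E-E}\leqslant u_{D-E}\qquad\text{for all }D\in T.
\end{equation}
\end{thm}

Following Luo, we call $T_E$ the \emph{$E$-reduced divisor} in $T$. The proof uses one lemma.

\begin{lem}\label{lem:key}
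Let $E,D_1,D_2\in\RD$ and put $u_i=u_{D_i-E}$. Then
\begin{enumerate}
\item $\|u_2-u_1\|_\infty\leqslant\rho(D_1,D_2)$;
\item $\min(u_1,u_2)=u_{D'-E}$ for some $D'\in[D_1,D_2]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g=u_2-u_1$, and write $\min g=-a$ and $\max g=b$. As $\Delta g=D_2-D_1$, we have $\rho(D_1,D_2)=a+b$ and $u_{D_2-D_1}=g+a$. From $-u_1\leqslant g\leqslant u_2$ and $\min u_i=0$ we get $a,b\geqslant0$. This proves (1), and allows us to write $a=t\rho(D_1,D_2)$ with $t\in[0,1]$. The divisor $D'=P_{D_2-D_1}(t)$ is then
$$D'=D_1+\Delta\min(a,g+a)=E+\Delta\bigl(u_1+\min(0,g)\bigr)=E+\Delta\min(u_1,u_2).$$
Since $\min(u_1,u_2)$ has minimum $0$, it equals $u_{D'-E}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Lemma~\ref{lem:key}~(1), the function $D\mapsto\B(D-E)$ is continuous, so it has a minimizer on the compact set $T$. Let $D_0$ be any minimizer and let $D\in T$. By Lemma~\ref{lem:key}~(2) and tropical convexity, there is $D'\in T$ with
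$$u_{D'-E}=\min(u_{D_0-E},u_{D-E}).$$
The continuous function $u_{D_0-E}-u_{D'-E}$ is nonnegative and has integral $\B(D_0-E)-\B(D'-E)\leqslant0$. Hence it is zero, which says that $u_{D_0-E}\leqslant u_{D-E}$. If $D$ is a minimizer too, the opposite inequality holds by symmetry, and applying $\Delta$ to the resulting equality gives $D=D_0$.
\end{proof}

\begin{rmk}
The same proof works for the function spaces of \cite{L18}. Let $Y$ be a nonempty topological space with a finite Borel measure $\mu$ that is positive on nonempty open sets. Replace divisors by bounded continuous functions on $Y$ modulo constants, $\Delta$ by the quotient map, and extreme values by infima and suprema. Then \eqref{eq:path} is, up to parametrization, the lower tropical path of \cite{L18}, and the two proofs above need no further change. By \eqref{eq:least}, the same element $T_E$ is the unique minimizer of $\int_Y(u_{D-E})^p\,d\mu$ for every $0<p<\infty$. The statement for upper tropical convexity follows by changing signs.
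\end{rmk}

\subsection{Criteria for general reduced divisors}
Inequality \eqref{eq:least} is equivalent to an identity between potentials. The criteria (3)--(5) below, which come from \cite[Corollary~5.10]{L13}, are obtained from it by taking zero sets or integrals.

\begin{cor}\label{cor:criteria}
Let $T$ and $E$ be as in Theorem~\ref{thm:main}. For $D_0\in T$, each of the following conditions implies the others.
\begin{enumerate}
\item $D_0=T_E$.
\item $u_{D-E}=u_{D-D_0}+u_{D_0-E}$ for all $D\in T$.
\item $\Gmin(u_{D-E})=\Gmin(u_{D-D_0})\cap\Gmin(u_{D_0-E})$ for all $D\in T$.
\item $\Gmin(u_{D-D_0})\cap\Gmin(u_{D_0-E})\neq\emptyset$ for all $D\in T$.
\item $\B(D-E)=\B(D-D_0)+\B(D_0-E)$ for all $D\in T$.
\end{enumerate}
\end{cor}
\begin{proof}
Assume (1). By \eqref{eq:least}, the function $u_{D-E}-u_{D_0-E}$ lies between $0$ and $u_{D-E}$, so its minimum is $0$. Its Laplacian is $D-D_0$, and (2) follows from \eqref{eq:u}. Taking zero sets in (2) gives (3), which implies (4). Under (4), the sum $u_{D-D_0}+u_{D_0-E}$ has minimum $0$ and Laplacian $D-E$, so (2) holds. Finally, integrating (2) gives (5), and (5) implies (1) because $\B\geqslant0$.
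\end{proof}

\section{Tropical convex hulls}\label{S:hulls}
Fix any $D_*\in\RD$. For $g\in\CPA$ and $S\subseteq\RD$, put
$$\dv{g}=D_*+\Delta g,\qquad L(S)=\{g\in\CPA:\dv{g}\in S\}.$$
Each set $L(S)$ is stable under adding constants, and we give it the uniform metric. The map $g\mapsto\dv{g}$ from $L(S)$ to $S$ is continuous by the definition of $\rho$. It has the right inverse
$$D\mapsto g_D:=u_{D-D_*},$$
which is continuous by Lemma~\ref{lem:key}~(1). The next lemma identifies Luo's convexity with the usual one of \cite{DS04,HMY12}; its description of segments appears in \cite[Section~3]{L18}.

\begin{lem}\label{lem:min}
A set $S\subseteq\RD$ is tropically convex if and only if $L(S)$ contains the minimum of any two of its elements. For any $S$, the set $L(\tconv(S))$ consists of the minima of nonempty finite subsets of $L(S)$.
\end{lem}
\begin{proof}
Let $D_i=\dv{g_i}\in\RD$ and $m=\min(g_2-g_1)$. For $c\in\mR$,
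$$\dv{\min(g_1+c,g_2)}=D_1+\Delta\min(c-m,u_{D_2-D_1}).$$
The right side traces the path \eqref{eq:path} for $0\leqslant c-m\leqslant\rho(D_1,D_2)$, and equals $D_1$ or $D_2$ for all other $c$. This proves the first claim. The second follows, since the finite minima form the smallest set that contains $L(S)$ and is stable under minima and under adding constants.
\end{proof}

\begin{thm}[{\cite[Theorem~4.5]{L13}}]\label{thm:join}
If $T,T'\subseteq\RD$ are nonempty and tropically convex, then $\tconv(T\cup T')$ is the union of the segments $[D,D']$ with $D\in T$ and $D'\in T'$. It is compact when $T$ and $T'$ are.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:min}, an element of $L(\tconv(T\cup T'))$ lies in $L(T)$, lies in $L(T')$, or is the minimum of one element from each. In all cases its divisor is on one of the stated segments, and these segments lie in the hull. The hull is therefore the image of $[0,1]\times T\times T'$ under the continuous map
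$$(t,D,D')\mapsto P_{D'-D}(t)=\dv{g_D+\min(t\rho(D,D'),u_{D'-D})},$$
where $u_{D'-D}=g_{D'}-g_D-\min(g_{D'}-g_D)$. This gives compactness.
\end{proof}

By induction, the hull of a finite set is compact. Its reduced divisors are given by the projector formula of \cite{CGQ04,DS04}, which yields the membership test of \cite[Theorem~7.2]{L13}.

\begin{thm}\label{thm:finite}
Let $E,D_1,\ldots,D_n\in\RD$ and $T=\tconv(\{D_1,\ldots,D_n\})$. Then
$$u_{T_E-E}=\min(u_{D_1-E},\ldots,u_{D_n-E}).$$
In particular, $E\in T$ exactly when the sets $\Gmin(u_{D_i-E})$ cover $\Gamma$.
\end{thm}
\begin{proof}
The inequality $\leqslant$ follows from \eqref{eq:least}. For the other, take $D_*=E$. By Lemma~\ref{lem:min}, $u_{T_E-E}$ is a minimum of functions $u_{D_i-E}+c_i$. Each of these must be nonnegative, so each $c_i\geqslant0$. This proves the formula. Finally, $E\in T$ if and only if $T_E=E$, that is, if and only if $u_{T_E-E}$ vanishes everywhere.
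\end{proof}

\section{Canonical projections}\label{S:proj}
Let $T\subseteq\RD$ be nonempty, compact and tropically convex. We lift the \emph{canonical projection} $E\mapsto T_E$ to functions by setting
$$\pi(g)=g+u_{T_E-E}\qquad\text{whenever }E=\dv{g}\in\RD.$$
Then $\dv{\pi(g)}=T_E$, and $\pi(g+c)=\pi(g)+c$ for $c\in\mR$. The next proposition identifies $\pi$ with the projector of \cite{CGQ04}. It then recovers the inequality of \cite[Lemma~5.15]{L13} by an argument of Crandall and Tartar \cite{CT80}.

\begin{prop}\label{prop:proj}
The function $\pi(g)$ is the least $f\in L(T)$ with $f\geqslant g$. Consequently, $\pi$ preserves order and does not increase uniform distances, and
$$\rho(T_{E_1},T_{E_2})\leqslant\rho(E_1,E_2)\qquad\text{for all }E_1,E_2\in\RD.$$
\end{prop}
\begin{proof}
We have $\pi(g)\in L(T)$ and $\pi(g)\geqslant g$. Suppose $f\geqslant g$ and $D=\dv{f}\in T$. Then $f-g$ is nonnegative with Laplacian $D-E$, so $f-g\geqslant u_{D-E}\geqslant u_{T_E-E}$. This proves the first claim, and shows that $\pi$ preserves order. Hence, for constants $a$ and $b$,
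$$a\leqslant g_2-g_1\leqslant b\quad\Longrightarrow\quad a\leqslant\pi(g_2)-\pi(g_1)\leqslant b,$$
which gives both metric statements.
\end{proof}

The last theorem combines \cite[Theorems~4.4 and~8.5]{L13}. The homotopy is Luo's, with a different time parameter. Writing it as a minimum removes the case analysis from the proof of its continuity.

\begin{thm}\label{thm:retract}
Let $X\subseteq\RD$ be a tropically convex set containing $T$. There is a strong deformation retraction $h:[0,1]\times X\to X$ onto $T$ such that $h(1,E)=T_E$ and every set $h(t,X)$ is tropically convex. In particular, every nonempty tropically convex set is contractible.
\end{thm}
\begin{proof}
For $E\in X$, put $\delta(E)=\rho(E,T_E)=\max(\pi(g_E)-g_E)$. This is continuous by Proposition~\ref{prop:proj}. Set $h(0,E)=E$. For $t>0$, let $r=(1-t)/t$ and set
$$h(t,E)=\dv{w},\qquad w=\min\bigl(g_E+\delta(E)-r,\ \pi(g_E)\bigr).$$
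This divisor lies in $X$ by Lemma~\ref{lem:min}, and the formula is continuous in $(t,E)$ for $t>0$.

If $\delta(E)\leqslant r$, then $w=g_E+\delta(E)-r$ because $g_E\leqslant\pi(g_E)$, and so $h(t,E)=E$. Thus $h$ fixes $T$ at all times. It also follows that $h(t,E)=E$ on the open neighborhood $\{(t,E):t\delta(E)<1-t\}$ of $\{0\}\times X$, so $h$ is continuous everywhere.

Since $\pi(g_E)\leqslant g_E+\delta(E)$, we have
$$\pi(g_E)-r\leqslant w\leqslant\pi(g_E).$$
For $t=1$ this gives $h(1,E)=T_E$. For any $t>0$ it gives $\pi(w)\leqslant\pi(g_E)\leqslant w+r$, that is, $\delta(h(t,E))\leqslant r$. Therefore $h(t,X)=\{E\in X:\delta(E)\leqslant r\}$, and
$$L(h(t,X))=\{g\in L(X):\pi(g)\leqslant g+r\}.$$
If $g_1$ and $g_2$ belong to this set, then so does their minimum, because
$$\pi(\min(g_1,g_2))\leqslant\min(\pi(g_1),\pi(g_2))\leqslant\min(g_1,g_2)+r.$$
By Lemma~\ref{lem:min}, $h(t,X)$ is tropically convex. Contractibility is the case in which $T$ is a single point of $X$.
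\end{proof}

\end{document}
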